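\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\SNM}{\ensuremath{\mathsf{SNM}}}
\newcommand{\SLP}{\ensuremath{\mathsf{SLP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leak}{\operatorname{leak}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Approximately Strategyproof Tournament Rules:\\ The Optimal Bound for Large Manipulating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tournament rule chooses a (possibly random) winner from the results of a round robin. It is $k$-\SNM-$\alpha$ if no set of at most $k$ teams can raise its probability of containing the winner by more than $\alpha$ by fixing its internal matches. Let $\alpha(k)$ be the best $\alpha$ attainable by a Condorcet-consistent rule. Schvartzman, Weinberg, Zlatin and Zuo~\cite{SWZZ} proved that $1/2<\lim_{k}\alpha(k)\le 2/3$ and asked for the value of this limit.

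Our first result shows that the limit is exactly $2/3$. Our second result is a new rule that beats $2/3$ for each fixed $k$. Together they determine the order of the exponent in the rate of convergence:
\[
\alpha(k)=\tfrac23-2^{-\Theta(\sqrt{\log k})}.
\]
Our final result shows that for cover-consistent rules the corresponding limit is $1$. No such rule has a nontrivial guarantee that holds for all coalition sizes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $n$ teams each play one another once, and that a \emph{tournament rule} must then name a champion, possibly at random. The most basic fairness requirement is \emph{Condorcet-consistency}: a team that wins all of its matches must be the champion. We would also like the rule to discourage collusion. A rule is $k$-\SNM-$\alpha$ if no set of at most $k$ teams gains more than $\alpha$ in joint winning probability by fixing the matches played within the set. It is $\infty$-\SNM-$\alpha$ if this holds for every $k$.

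These goals conflict, since no Condorcet-consistent rule is $2$-\SNM-$0$~\cite{AK}. To measure the conflict, define
\[
\alpha(k):=\inf\{\alpha:\text{ some Condorcet-consistent rule is $k$-\SNM-$\alpha$}\}.
\]
Schneider, Schvartzman and Weinberg~\cite{SSW} proved that $\alpha(2)=1/3$ and $\alpha(k)\ge\frac{k-1}{2k-1}$, and conjectured that the latter bound is tight. Schvartzman, Weinberg, Zlatin and Zuo~\cite{SWZZ} disproved the conjecture by showing that $\alpha(k)>1/2$ for large $k$, and noted that their argument reaches $0.50016$. They also constructed an $\infty$-\SNM-$2/3$ rule, and asked for the least $\alpha$ for which an $\infty$-\SNM-$\alpha$ rule exists. To our knowledge, neither bound on this quantity has been improved since. This paper makes three contributions:
\begin{itemize}
\item First, we answer the question of~\cite{SWZZ}. No Condorcet-consistent rule is $\infty$-\SNM-$\alpha$ for any $\alpha<2/3$, so their rule is optimal.
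\item Second, for each $k$ we design a rule whose manipulability is below $2/3$ by $2^{-O(\sqrt{\log k})}$. This matches our lower bound up to the constant in the exponent.
\item Finally, we show that \emph{cover-consistency}, a stronger fairness requirement which costs nothing when $k=2$~\cite{SWZZ}, forces manipulability tending to $1$ as $k$ grows.
\end{itemize}

\subsection{Theorem Statements, Roadmap, and Technical Highlights}

Throughout, $\log$ is to base $2$. Section~\ref{sec:prelim} gives definitions, and Section~\ref{sec:words} builds the machinery for both lower bounds.

The familiar way for a coalition to gain is to make one of its members undefeated. We add a second way. If the matches between a coalition $X$ and its complement $Y$ have a suitable pattern, then $X$ can fix its matches so as to contain many \emph{clones} of $Y$. A rule that ignores the names of the teams cannot distinguish $Y$ from its clones, so $X$ then wins almost surely. Hence $X$ must have had winning probability nearly $1-\alpha$ to begin with.

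We construct tournaments in which many different coalitions can do this. Teams are indexed by words, and the match between $u$ and $v$ is decided by the word $u$ followed by the reverse of $v$. Appending a letter to $u$ then has the same effect as appending it to $v$, which is the pattern that cloning needs. Each letter thus yields a coalition. In Section~\ref{sec:LB} we arrange that these coalitions overlap substantially only on weak teams. To deter cloning, a rule must give weak teams probability about $1-\alpha$. To deter the creation of an undefeated team, it can give them only about $2\alpha-1$. This forces $\alpha\ge 2/3$ in the limit.

\begin{theorem}\label{thm:LB}
For every $k\ge2$,
\[
\alpha(k)\ \ge\ \tfrac23-3\cdot 2^{-\sqrt{(\log k)/6}}.
\]
In particular, no Condorcet-consistent rule is $\infty$-\SNM-$\alpha$ for any $\alpha<2/3$.
\end{theorem}

The rule of~\cite{SWZZ} mixes the uniform distribution with the equilibrium of a zero-sum game defined by the tournament. In Section~\ref{sec:UB} we replace this equilibrium by a regularized one. Regularization makes it slightly more profitable to create an undefeated team, and slightly less profitable to manipulate in other ways. For a power regularizer with exponent about $1-1/\sqrt{\log k}$, the second effect outweighs the first.

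\begin{theorem}\label{thm:UB}
For every $k\ge2$,
\[
\alpha(k)\ \le\ \tfrac23-2^{-4\sqrt{\log k}-23}.
\]
\end{theorem}

\begin{corollary}\label{cor:rate}
$\alpha(k)<2/3$ for every $k$, and $\alpha(k)=2/3-2^{-\Theta(\sqrt{\log k})}$ as $k\to\infty$.
\end{corollary}

In Section~\ref{sec:cover} we choose the words differently, so that the coalitions overlap substantially only on covered teams. A cover-consistent rule cannot use these teams at all.

\begin{theorem}\label{thm:cover}
For every $\alpha<1$ there is a $k$ such that no cover-consistent rule is $k$-\SNM-$\alpha$.
\end{theorem}

\subsection{Extensions and Brief Discussion}

Our lower bounds assume neither monotonicity nor symmetry of the rule. The rule behind Theorem~\ref{thm:UB} depends on $k$, and we do not claim that it is monotone.

Theorem~\ref{thm:LB} also settles the manipulability of the \SLP\ rule of~\cite{SWZZ}, which selects the winner according to the exact equilibrium. Their Augmentation Lemma shows that if this rule is $\infty$-\SNM-$\theta$ for some $\theta\in[1/2,1]$, then some Condorcet-consistent rule is $\infty$-\SNM-$\frac{\theta}{\theta+1/2}$. By Theorem~\ref{thm:LB}, this is possible only for $\theta=1$.

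\subsection{Related work}

The study of collusion under tournament rules began with~\cite{APT,AK}, and the approximate version considered here is due to~\cite{SSW}. The closest work is~\cite{SWZZ}. For coalitions of three teams, Dinev and Weinberg~\cite{DinevW} gave a $3$-\SNM-$31/60$ rule. Mik\v{s}an\'ik, Schvartzman and Soukup~\cite{MSS} gave a $3$-\SNM-$1/2$ rule, as well as monotone rules with manipulability below $1$ for each fixed $k$. Other work varies the model, allowing probabilistic match outcomes~\cite{DingW}, multiple prizes~\cite{DFRSW}, or partially transferable utilities and multiplicative guarantees~\cite{PSX,DLW}.

We borrow two ideas from~\cite{SWZZ}. One is to replace each team by a balanced tournament, which Lemma~\ref{lem:draws} extends to tournaments with draws. The other is to mix an equilibrium with the uniform distribution. The exact equilibrium is known as the maximal lottery~\cite{Fishburn,FR,LLL}. Our regularized version is of the quantal response type~\cite{MP}, with a weighted form of the Tsallis entropy~\cite{Tsallis} as regularizer. The choice of words in Section~\ref{sec:cover} was suggested by hat guessing strategies on complete bipartite graphs~\cite{BHKL}.

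\section{Preliminaries}\label{sec:prelim}

Our terminology follows~\cite{SSW,SWZZ}. For a finite set $V$, let $\Delta(V)$ be the set of probability distributions on $V$.

\begin{definition}[Tournament]
A tournament $T$ on the teams $[n]$ specifies, for each pair of distinct teams, which of the two beats the other. We write $\delta^-_T(v)$ for the set of teams that beat $v$. The \emph{matrix} of $T$ has $A(i,j)=1$ if $i$ beats $j$, $A(i,j)=-1$ if $j$ beats $i$, and $A(i,i)=0$.
\end{definition}

\begin{definition}[Tournament Rule]
A rule on $n$ teams assigns to each tournament $T$ on $[n]$ a distribution $r(T)\in\Delta([n])$. We write $r_S(T)=\sum_{i\in S}r_i(T)$. When $n$ is not specified, a rule consists of one such map for every $n$.
\end{definition}

\begin{definition}[Condorcet-consistency]
A Condorcet winner is a team that beats all others. A rule is Condorcet-consistent if it gives probability $1$ to the Condorcet winner whenever there is one.
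\end{definition}

\begin{definition}[Cover-consistency]
Team $i$ covers team $j$ if $i$ beats $j$ and every team that beats $i$ also beats $j$. A rule is cover-consistent if it gives probability $0$ to every covered team.
\end{definition}

A Condorcet winner covers all other teams, so cover-consistent rules are Condorcet-consistent.

\begin{definition}[$k$-\SNM-$\alpha$]
Tournaments $T,T'$ are \emph{$S$-adjacent} if they agree on every match involving a team outside $S$. A rule $r$ is $k$-\SNM-$\alpha$ if $r_S(T')-r_S(T)\le\alpha$ whenever $|S|\le k$ and $T,T'$ are $S$-adjacent.
\end{definition}

\subsection{Technical Recap of Prior Work}

The following constraint underlies the lower bounds of~\cite{SSW,SWZZ}.

\begin{observation}\label{obs:basic}
Let $r$ be Condorcet-consistent and $k$-\SNM-$\alpha$, and let $S=\{v\}\cup\delta_T^-(v)$. If $|S|\le k$, then $r_S(T)\ge1-\alpha$.
\end{observation}
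\begin{proof}
The coalition $S$ can make $v$ a Condorcet winner, and it then wins with probability $1$.
\end{proof}

If $A$ is the matrix of $T$ and $p\in\Delta([n])$, then
\begin{equation}\label{eq:payoff}
\frac{p_v}2+\sum_{i\in\delta^-_T(v)}p_i=\frac{1-(Ap)_v}{2}.
\end{equation}
The \SLP\ rule outputs the unique $p$ with $Ap\le0$, so it gives every set $\{v\}\cup\delta^-_T(v)$ probability at least $1/2$. When there is no Condorcet winner, the $\infty$-\SNM-$2/3$ rule of~\cite{SWZZ} follows the \SLP\ rule with probability $2/3$ and otherwise picks a uniformly random team.

\section{Cloning and Word Tournaments}\label{sec:words}

The main result of this section is Proposition~\ref{prop:leak}, which we use for both Theorem~\ref{thm:LB} and Theorem~\ref{thm:cover}. Fix an odd integer $q\ge3$. All error terms will be multiples of $1/q$. We begin by allowing drawn matches, which makes symmetric configurations easier to build.

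\begin{definition}[Tournament with Draws]
A tournament with draws on a finite set $V$ is a skew-symmetric matrix $A\in\{-1,0,1\}^{V\times V}$. Two such matrices are $S$-adjacent if they agree outside $S\times S$. An automorphism of $A$ is a permutation $g$ of $V$ with $A(gx,gy)=A(x,y)$ for all $x,y$.
\end{definition}

\begin{lemma}\label{lem:draws}
Let $n=q|V|$, and let $r$ be a Condorcet-consistent $n$-\SNM-$\alpha$ rule on $n$ teams. Then one can assign a distribution $\rho(A)\in\Delta(V)$ to every tournament with draws $A$ on $V$ so that the following hold.
\begin{enumerate}
\item[(i)] If $A,A'$ are $S$-adjacent, then $\rho_S(A')-\rho_S(A)\le\alpha$.
\item[(ii)] If $g$ is an automorphism of $A$, then $\rho_{gx}(A)=\rho_x(A)$ for all $x$.
\item[(iii)] For every $v\in V$, $\ \sum_x A(v,x)\rho_x(A)\le 2\alpha-1+1/q$.
\item[(iv)] Suppose that $r$ is cover-consistent, and that $v,d\in V$ are such that every $x\in V$ has $A(v,x)=1$ or $A(x,d)=1$. Then $\rho_d(A)=0$.
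\end{enumerate}
\end{lemma}
\begin{proof}
Identify the $n$ teams with $[|V|]\times\Z_q$. Given a bijection $\nu:V\to[|V|]$, call the teams $(\nu(x),i)$, $i\in\Z_q$, the \emph{copies} of $x$. Define a tournament $T(A,\nu)$ in which $(\nu(x),i)$ beats $(\nu(y),j)$ exactly when one of the following holds:
\begin{itemize}
\item $A(x,y)=1$;
\item $A(x,y)=0$ and $j-i\in\{1,\dots,(q-1)/2\}$;
\item $A(x,y)=0$, $i=j$ and $\nu(x)<\nu(y)$.
\end{itemize}
Let $\rho_x(A)$ be the probability that $r$ selects a copy of $x$ in $T(A,\nu)$, where $\nu$ is uniformly random.

For (i), the tournaments $T(A,\nu)$ and $T(A',\nu)$ are $(\nu(S)\times\Z_q)$-adjacent for every $\nu$.

For (ii), we have $T(A,\nu\circ g)=T(A,\nu)$. The copies of $x$ under $\nu\circ g$ are the copies of $gx$ under $\nu$, and $\nu\circ g$ is also uniformly random.

For (iii), fix $\nu$, and let $S_j$ consist of $(\nu(v),j)$ and all teams that beat it. By Observation~\ref{obs:basic}, each $S_j$ wins with probability at least $1-\alpha$. A copy of $x$ lies in none of the $q$ sets $S_j$ if $A(v,x)=1$, and in all of them if $A(v,x)=-1$. It lies in at most $(q+1)/2$ of them if $A(v,x)=0$, which includes the case $x=v$. Averaging over $j$ and $\nu$ gives
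\[
1-\alpha\le\sum_x\rho_x(A)\left(\frac{1-A(v,x)}2+\frac1{2q}\right),
\]
which rearranges to (iii).

For (iv), taking $x=v$ shows that $A(v,d)=1$. A team that beats a copy of $v$ is a copy of some $x$ with $A(v,x)\ne1$, so it beats every copy of $d$. Hence, for every $\nu$, each copy of $v$ covers each copy of $d$.
\end{proof}

In the rest of this section, $\rho$ is a map given by Lemma~\ref{lem:draws}. The next lemma describes the new manipulation.

\begin{lemma}[Cloning Lemma]\label{lem:clone}
Let $A$ be a tournament with draws on $V$, let $Y\subseteq V$, and let $X=V\setminus Y$. Suppose that $\varphi_1,\dots,\varphi_{q-1}:Y\to X$ are injections with pairwise disjoint images, and that there is a skew-symmetric matrix $Q$ on $Y$ with
\[
A(y,\varphi_j(y'))=Q(y,y')\qquad\text{for all }y,y'\in Y\text{ and }j\in[q-1].
\]
Then $\rho_X(A)\ge1-\alpha-1/q$.
\end{lemma}
\begin{proof}
Let $\varphi_0$ be the identity on $Y$, and let $Z$ be the set of teams outside $\varphi_0(Y)\cup\dots\cup\varphi_{q-1}(Y)$. For $y,y'\in Y$, $z,z'\in Z$ and $0\le i,j\le q-1$, define
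\begin{align*}
A'(\varphi_i(y),\varphi_j(y'))&=\begin{cases}A(y,y')&\text{if }i=j,\\ Q(y,y')&\text{if }i\neq j,\end{cases}\\
A'(\varphi_i(y),z)=-A'(z,\varphi_i(y))&=A(y,z),\\
A'(z,z')&=A(z,z').
\end{align*}
Since $Q$ is skew-symmetric, $A'$ is a tournament with draws. Taking $i=0$ shows that $A'$ and $A$ agree on all rows indexed by $Y$, and hence on all columns indexed by $Y$. So they are $X$-adjacent.

Every permutation of the indices $0,\dots,q-1$ induces an automorphism of $A'$ that fixes $Z$. By Lemma~\ref{lem:draws}(ii), the $q$ disjoint sets $\varphi_i(Y)$ have equal probability under $\rho(A')$. Thus $\rho_X(A')\ge1-1/q$, and Lemma~\ref{lem:draws}(i) completes the proof.
\end{proof}

We now define tournaments to which the Cloning Lemma applies in many ways at once. For an alphabet $\Sigma$, let $\Sigma^*$ be the set of finite words, including the empty word $\emptyset$. We write $|u|$ for the length of $u$, $\bar u$ for its reverse, and $uv$ for concatenation.

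\begin{definition}[Word Tournament]\label{def:word}
Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge q$, and let $\Omega$ be a finite set of \emph{keys}. Let $W\subseteq\Omega\times\Sigma^*$ be finite and nonempty, and let $\chi:\Omega\times\Sigma^*\to\{0,1\}$ be any function. The associated word tournament is the tournament with draws on
\[
V=\{(a,u,c):\ (a,u)\in W,\ c\in[q-1]^{|u|}\}
\]
given by
\[
A\big((a,u,c),(b,v,c')\big)=\chi(b,v\bar u)-\chi(a,u\bar v).
\]
The \emph{length} of the team $x=(a,u,c)$ is $|x|=|u|$. Its \emph{leak}, written $\leak(x)$, is the fraction of letters $\sigma\in\Sigma$ for which $(a,u\sigma)\notin W$.
\end{definition}

The coordinate $c$ has no effect on any match. It only provides enough teams to serve as clones.

\begin{proposition}\label{prop:leak}
Every word tournament $A$ satisfies
\[
\sum_{x\in V}\rho_x(A)\leak(x)\ \ge\ 1-\alpha-\frac2q .
\]
\end{proposition}
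\begin{proof}
Fix $\sigma\in\Sigma$. Let $Y_\sigma$ be the set of teams $(a,u,c)$ such that $(a,u\sigma)\in W$ and $u$ does not end in $\sigma$. (The empty word ends in no letter.) Let $X_\sigma=V\setminus Y_\sigma$. For $j\in[q-1]$, define $\varphi_j$ on $Y_\sigma$ by appending $\sigma$ to $u$ and $j$ to $c$:
\[
\varphi_j(a,u,c)=(a,u\sigma,cj).
\]
This is a team whose word ends in $\sigma$, so it lies in $X_\sigma$. The maps $\varphi_j$ are injective and have disjoint images. For $y=(a,u,c)$ and $y'=(b,v,c')$ in $Y_\sigma$, we have
\[
A(y,\varphi_j(y'))=\chi(b,v\sigma\bar u)-\chi(a,u\sigma\bar v).
\]
The right-hand side does not depend on $j$, and it changes sign when $y$ and $y'$ are exchanged. Lemma~\ref{lem:clone} therefore gives $\rho_{X_\sigma}(A)\ge1-\alpha-1/q$.

Now choose $\sigma$ uniformly at random. A fixed team $x$ lies in $X_\sigma$ with probability at most $\leak(x)+1/|\Sigma|\le\leak(x)+1/q$. Since $A$ does not depend on $\sigma$, taking expectations proves the proposition.
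\end{proof}

\section{No Condorcet-consistent Rule Beats $2/3$ for All $k$}\label{sec:LB}

In this section we prove Theorem~\ref{thm:LB}. Proposition~\ref{prop:leak} says that the winner must have a large expected leak. Lemma~\ref{lem:draws}(iii) says that no team can beat the winner by a large expected margin. We will build a word tournament in which the leak of each team is nearly equal to the margin by which it loses to a random team of length zero.

Set $\pi_0=1$, and define recursively
\[
s_{t}=\lceil q\pi_{t-1}\rceil-1,\qquad \pi_t=\pi_{t-1}\cdot\frac{s_t}{q}.
\]
Let $K$ be the first index with $\pi_K\le1/q$.

\begin{lemma}\label{lem:depth}
$K\le2\log q+1$. Moreover, $1\le s_t\le q-1$ for $1\le t\le K$, and $s_{K+1}=0$.
\end{lemma}
\begin{proof}
As long as $1/q<\pi_{t-1}\le1$, we have $1\le s_t<q\pi_{t-1}$, and so $0<\pi_t<\pi_{t-1}^2$. Since $\pi_1=1-1/q$, it follows that $\pi_t\le\exp(-2^{t-1}/q)$ for $1\le t\le K$. This bound is at most $1/q$ once $2^{t-1}\ge q\ln q$. Using $\ln q\le q/2$, we get $K\le\log(q\ln q)+2\le2\log q+1$. Finally, $0<q\pi_K\le1$ gives $s_{K+1}=0$.
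\end{proof}

Take $\Sigma=\Z_q$ and $\Omega=\Z_q^K$. Say that the key $a$ \emph{accepts} the word $u=u_1\cdots u_t$ if $t\le K$ and
\[
u_j-a_j\in\{0,1,\dots,s_j-1\}\subseteq\Z_q\qquad\text{for all }1\le j\le t.
\]
Let $W$ be the set of pairs $(a,u)$ such that $a$ accepts $u$, and let $\chi$ be the indicator function of $W$. Let $A$ be the resulting word tournament, with team set $V$. Every key $b$ accepts the empty word, so it gives a team $o_b=(b,\emptyset,\emptyset)$.

\begin{lemma}\label{lem:margin}
Every team $x\in V$ satisfies
\[
\leak(x)\ \le\ \frac1{|\Omega|}\sum_{b\in\Omega}A(o_b,x)+\frac1q .
\]
\end{lemma}
\begin{proof}
Let $x=(a,u,c)$ have length $t$. By Definition~\ref{def:word},
\[
A(o_b,x)=\chi(a,u)-\chi(b,\bar u)=1-\chi(b,\bar u).
\]
A uniformly random key accepts any fixed word of length $t$ with probability $\prod_{j\le t}(s_j/q)=\pi_t$. Hence the average of $A(o_b,x)$ over $b$ is $1-\pi_t$.

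On the other hand, $a$ accepts $u\sigma$ for exactly $s_{t+1}$ letters $\sigma$. This includes the case $t=K$, since $s_{K+1}=0$. As $s_{t+1}\ge q\pi_t-1$, we obtain $\leak(x)=1-s_{t+1}/q\le1-\pi_t+1/q$.
\end{proof}

\begin{proposition}\label{prop:LBq}
If $q\ge3$ is odd and $k\ge q^{6\log q+4}$, then $\alpha(k)\ge\frac23-\frac4{3q}$.
\end{proposition}
\begin{proof}
The tournament above has
\[
|V|\le q^K\sum_{t=0}^K\big(q(q-1)\big)^t\le q^K\big(q(q-1)+1\big)^K\le q^{3K}.
\]
By Lemma~\ref{lem:depth}, $q|V|\le q^{6\log q+4}\le k$. So Lemma~\ref{lem:draws} applies to any Condorcet-consistent $k$-\SNM-$\alpha$ rule, and gives a map $\rho$. Applying Proposition~\ref{prop:leak}, Lemma~\ref{lem:margin} and Lemma~\ref{lem:draws}(iii) in turn,
\begin{align*}
1-\alpha-\frac2q\ \le\ \sum_x\rho_x(A)\leak(x)
&\ \le\ \frac1{|\Omega|}\sum_{b\in\Omega}\sum_xA(o_b,x)\rho_x(A)+\frac1q\\
&\ \le\ 2\alpha-1+\frac2q .
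\end{align*}
Thus $3\alpha\ge2-4/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Let $z=2^{\sqrt{(\log k)/6}-1/3}$. The claim is that $\alpha(k)\ge\frac23-\frac{3}{2^{1/3}z}$. If $z<3$, the right-hand side is negative and there is nothing to prove. Otherwise, let $q$ be the largest odd integer not exceeding $z$. Then $q\ge3$ and $q\ge3z/5$. Also
\[
(6\log q+4)\log q\le6(\log q+1/3)^2\le\log k.
\]
Proposition~\ref{prop:LBq} now gives $\frac23-\alpha(k)\le\frac4{3q}\le\frac{20}{9z}\le\frac3{2^{1/3}z}$.
\end{proof}

The form of the error term comes from the recursion for $\pi_t$. The margin $1-\pi_t$ roughly doubles with each letter, so $O(\log q)$ letters take it from $1/q$ to nearly $1$. Each letter multiplies the number of teams by $q^{O(1)}$, for a total of $2^{O(\log^2q)}$. The next section shows that coalitions of size $2^{\Omega(\log^2 q)}$ are needed to come within $1/q$ of $2/3$.

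\section{Less Manipulable Tournament Rules via Regularization}\label{sec:UB}

In this section we prove Theorem~\ref{thm:UB}. For a vector $p$ and a set $U$, write $p(U)=\sum_{i\in U}p_i$. Fix $k\ge2$ and $n$, and set
\[
\lambda=\sqrt{\log(12k)},\qquad\gamma=\frac1\lambda,\qquad\eta=2^{-4\lambda-10},\qquad E=\eta(3k)^\gamma,\qquad \zeta=2E\Big(\frac4\eta\Big)^\gamma .
\]
We have $\lambda>2$, $\gamma<1/2$ and $(12k)^\gamma=2^\lambda$. Hence $E\le2^{-3\lambda-10}$ and
\[
\zeta=2^{1+\lambda}\eta^{1-\gamma}=2^{-3\lambda-5+10/\lambda}\le2^{-3\lambda}.
\]
In particular,
\begin{equation}\label{eq:params}
E<1/3\qquad\text{and}\qquad\zeta\le\zeta^\gamma\le1/8 .
\end{equation}

To make our bounds independent of $n$, we discount teams that have many losses. Give team $i$ the \emph{weight}
\[
w_i(T)=\left(\frac{k}{k+|\delta^-_T(i)|}\right)^2 .
\]

\begin{lemma}\label{lem:weights}
The weights have the following properties.
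\begin{enumerate}
\item[(a)] $\sum_iw_i(T)\le3k$.
\item[(b)] If $|\delta_T^-(i)|<k$, then $w_i(T)\ge1/4$.
\item[(c)] If $T,T'$ are $S$-adjacent and $|S|\le k$, then $w_i(T')\le4w_i(T)$ for $i\in S$, and $w_i(T')=w_i(T)$ for $i\notin S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sort the teams by increasing number of losses. The first $j+1$ teams lose $\binom{j+1}2$ matches among themselves, so the last of them has at least $j/2$ losses. Hence
\[
\sum_iw_i(T)\le\sum_{j\ge0}\Big(\frac{2k}{2k+j}\Big)^2\le1+2k\le3k.
\]
Part (b) is immediate. For (c), the number of losses changes by less than $k$ for a team in $S$, and does not change for a team outside $S$.
\end{proof}

\begin{lemma}\label{lem:eq}
Let $T$ be a tournament with matrix $A$ and weights $w$. There are $p\in\Delta([n])$, with all $p_i>0$, and a number $\varepsilon$ such that
\begin{equation}\label{eq:foc}
(Ap)_i+\eta\,(w_i/p_i)^\gamma=\varepsilon\qquad\text{for all }i.
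\end{equation}
Moreover, the numbers $e_i=\eta w_i^\gamma p_i^{1-\gamma}$ satisfy
\begin{equation}\label{eq:holder}
\varepsilon=\sum_ie_i\qquad\text{and}\qquad e(U)\le E\cdot p(U)^{1-\gamma}\quad\text{for all }U\subseteq[n].
\end{equation}
\end{lemma}
\begin{proof}
For $y\in\Delta([n])$, let $F(y)$ be the maximizer over $\Delta([n])$ of the strictly concave function
\[
x\mapsto x^\top Ay+\frac\eta{1-\gamma}\sum_iw_i^\gamma x_i^{1-\gamma}.
\]
The maximizer is unique and the simplex is compact, so $F$ is continuous. By Brouwer's theorem, $F$ has a fixed point $p$. The $i$th partial derivative of the objective is $(Ay)_i+\eta(w_i/x_i)^\gamma$, which tends to $+\infty$ as $x_i\to0$. So the maximizer has full support, and all partial derivatives are equal there. This is~\eqref{eq:foc}.

Averaging~\eqref{eq:foc} with respect to $p$, and using $p^\top Ap=0$, gives $\varepsilon=\sum_ie_i$. The bound on $e(U)$ follows from H\"older's inequality and Lemma~\ref{lem:weights}(a).
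\end{proof}

Fix one such pair $(p,\varepsilon)$ for each tournament. Below, unprimed symbols refer to $T$ and primed symbols refer to $T'$.

The number $\varepsilon$ bounds how far $p$ is from being an exact equilibrium. The main lemma of this section shows that, unless this cost is very small, it is repaid twice over in stability. To read it this way, note that the gain $p'(S)-p(S)$ equals $1-p(S)-p'(S^c)$, where $S^c=[n]\setminus S$.

\begin{lemma}[Stability Lemma]\label{lem:stable}
Let $T,T'$ be $S$-adjacent with $|S|\le k$, and let $M=\max\{\varepsilon,\varepsilon'\}$. If $M\ge\eta/4$, then
\[
p(S)+p'(S^c)\ge2M.
\]
\end{lemma}
\begin{proof}
Suppose not, so that $p(S)<2M$ and $p'(S^c)<2M$. Since $M\ge\eta/4$, we have $E(2M)^{1-\gamma}\le\zeta M$. Hence~\eqref{eq:holder} gives
\begin{equation}\label{eq:small}
e(S)\le\zeta M\qquad\text{and}\qquad e'(S^c)\le\zeta M .
\end{equation}
We will show that $e'(S)$ and $e(S^c)$ are each at most $3M/4$. Define
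\[
b_i=\eta\,p_i'\,(w_i/p_i)^\gamma,\qquad b_i'=\eta\,p_i\,(w_i'/p_i')^\gamma .
\]
Average~\eqref{eq:foc} for $T$ with respect to $p'$, average~\eqref{eq:foc} for $T'$ with respect to $p$, and add the results. Since $A'$ is skew-symmetric, we get
\[
\sum_ib_i+\sum_ib_i'=\varepsilon+\varepsilon'+(p')^\top(A'-A)\,p .
\]
The entries of $A'-A$ lie in $[-2,2]$ and vanish outside $S\times S$. Therefore
\begin{equation}\label{eq:cross}
\sum_ib_i+\sum_ib'_i\le2M+2p(S)\le6M .
\end{equation}

For $i\in S$, Lemma~\ref{lem:weights}(c) gives $e_i'\le4^\gamma\eta w_i^\gamma(p_i')^{1-\gamma}=4^\gamma b_i^{1-\gamma}e_i^\gamma$. For $i\notin S$, we have $w_i'=w_i$, and so $e_i=(b_i')^{1-\gamma}(e_i')^\gamma$. By H\"older's inequality, \eqref{eq:small} and~\eqref{eq:cross}, both $e'(S)$ and $e(S^c)$ are at most
\[
4^\gamma(6M)^{1-\gamma}(\zeta M)^\gamma\le6\zeta^\gamma M\le\tfrac34M,
\]
where the last step uses~\eqref{eq:params}. Together with~\eqref{eq:small} and $\zeta\le1/8$, this shows that both $\varepsilon=e(S)+e(S^c)$ and $\varepsilon'=e'(S)+e'(S^c)$ are at most $7M/8$. This contradicts the definition of $M$.
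\end{proof}

We now mix $p$ with the uniform distribution. In contrast to~\cite{SWZZ}, the mixing weight depends on the tournament.

\begin{definition}[Regularized Rule]
Let $\alpha_0=8/(12+\eta)$. For a tournament $T$, put
\[
\tau=\max\{\varepsilon-\eta/4,\ 0\},\qquad c=\frac{\alpha_0}{1-\tau}.
\]
If $T$ has a Condorcet winner, the Regularized Rule selects it. Otherwise it sets $r_i(T)=c\,p_i+(1-c)/n$.
\end{definition}

By~\eqref{eq:holder} and~\eqref{eq:params}, $\tau\le\varepsilon\le E<1/3$. Since $\alpha_0<2/3$, we have $\alpha_0\le c<1$, and the rule is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
The Regularized Rule is Condorcet-consistent by definition. We show that it is $k$-\SNM-$\alpha_0$. Let $T,T'$ be $S$-adjacent with $|S|\le k$.

\medskip\noindent\textbf{Case One: $T$ has a Condorcet winner $v$.} If $v\in S$, then $r_S(T)=1$. Otherwise $v$ is also the Condorcet winner of $T'$. In both situations $S$ gains nothing.

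\medskip\noindent\textbf{Case Two: only $T'$ has a Condorcet winner $v$.} Then $\{v\}\cup\delta^-_T(v)\subseteq S$, so $w_v\ge1/4$ by Lemma~\ref{lem:weights}(b). Since $\gamma<1/2$, equation~\eqref{eq:foc} gives $(Ap)_v\le\varepsilon-\eta/2\le\tau-\eta/4$. By~\eqref{eq:payoff},
\[
r_S(T)\ \ge\ c\cdot\frac{1-\tau+\eta/4}{2}\ \ge\ \alpha_0\cdot\frac{1+\eta/4}2\ =\ 1-\alpha_0 .
\]
So the gain is at most $\alpha_0$.

\medskip\noindent\textbf{Case Three: neither tournament has a Condorcet winner.} Let $x=p(S)$ and $x'=p'(S^c)$. Since $0\le|S|/n\le1$,
\begin{align*}
r_S(T')-r_S(T)&=c'(1-x')-cx+(c-c')\frac{|S|}n\\
&\le\max\big\{c'(1-x')-cx,\ \ c(1-x)-c'x'\big\}.
\end{align*}
We claim that $\tau'(1+x)\le x+x'$. This is clear if $\tau'=0$. Otherwise $\varepsilon'>\eta/4$, and Lemma~\ref{lem:stable} gives $x+x'\ge2\varepsilon'\ge\tau'(1+x)$. The claim is equivalent to $1-x'\le(1+x)(1-\tau')$, so
\[
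c'(1-x')-cx\le\alpha_0(1+x)-\alpha_0x=\alpha_0 .
\]
In the same way, Lemma~\ref{lem:stable} gives $\tau(1+x')\le x+x'$, and hence $c(1-x)-c'x'\le\alpha_0$.

\medskip
Thus $\alpha(k)\le\alpha_0$. Finally, $\lambda\le\sqrt{\log k}+2$, so
\[
\frac23-\alpha_0=\frac{2\eta}{36+3\eta}\ge\frac\eta{32}=2^{-4\lambda-15}\ge2^{-4\sqrt{\log k}-23}.\qedhere
\]
\end{proof}

\section{Cover-Consistent Tournament Rules}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. By Proposition~\ref{prop:leak}, it suffices to find a word tournament in which every team with a large leak is covered.

Let $q\ge3$ be odd, and put $L=\lceil q\ln q\rceil$ and $K=2L+1$. We use a single key, which we omit from the notation. The alphabet is $\Sigma=\Z_q^{L+1}$, and the coordinates of a letter $\sigma$ are written $\sigma[0],\dots,\sigma[L]$.

\begin{definition}[Valid Words]
A word $u=u_1\cdots u_t$ is \emph{valid} if $t\le K$ and the following hold.
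\begin{enumerate}
\item[(V1)] For $i\in\{1,L+1\}$ and every $j\in[L]$ with $i+j\le t$, we have $u_i[j]\ne u_{i+j}[0]$.
\item[(V2)] For every $i$ with $L+1\le i\le t$, there is some $j\in[L]$ with $u_i[j]=u_{i-j}[0]$.
\end{enumerate}
Let $W$ be the set of valid words. Let $B$ be the set of words $z$ with $L+1\le|z|\le K+L$ whose first $\min\{|z|,K\}$ letters form a valid word.
\end{definition}

One can think of $\sigma[j]$ as a guess about the letter at distance $j$ from $\sigma$. Condition (V1) asks two special letters to guess wrongly about all of their next $L$ letters. Condition (V2) asks each letter to guess correctly about one of its previous $L$ letters. Both conditions are easy to maintain when appending a letter, but they conflict under reversal.

\begin{lemma}\label{lem:extend}
If $u$ is valid and $|u|<K$, then $u\sigma$ is valid for all but at most a $2/q$ fraction of the letters $\sigma$.
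\end{lemma}
\begin{proof}
The position $|u|+1$ can be written as $i+j$ with $i\in\{1,L+1\}$ and $j\in[L]$ in at most one way. So (V1) forbids at most one value of $\sigma[0]$. Condition (V2), if it applies at this position, excludes a fraction $(1-1/q)^L\le1/q$ of the letters.
\end{proof}

\begin{lemma}\label{lem:reverse}
If $z\in B$, then $\bar z\notin B$.
\end{lemma}
\begin{proof}
Let $t=|z|$. Put $i=1$ if $t\le K$, and $i=L+1$ otherwise. In both cases $i+L\le\min\{t,K\}$, so (V1) gives $z_i[j]\ne z_{i+j}[0]$ for all $j\in[L]$.

In $\bar z$, the letter $z_i$ has position $i'=t+1-i$, and the letter $z_{i+j}$ has position $i'-j$. In both cases $L+1\le i'\le\min\{t,K\}$. So the first $\min\{t,K\}$ letters of $\bar z$ violate (V2) at position $i'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $A$ be the word tournament defined by $W$, with $\chi$ the indicator function of $B$, and let $V$ be its team set. Put $k=q|V|$. Suppose that $r$ is cover-consistent and $k$-\SNM-$\alpha$, and let $\rho$ be given by Lemma~\ref{lem:draws}.

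Let $o$ be the team with the empty word, and let $d$ be any team of length $K$, with word $v$. Consider an arbitrary team $x$, with word $u$.
\begin{itemize}
\item If $|u|\ge L+1$, then $u\in B$. By Lemma~\ref{lem:reverse}, $A(o,x)=\chi(u)-\chi(\bar u)=1$.
\item If $|u|\le L$, then $v\bar u\in B$. By Lemma~\ref{lem:reverse}, $A(x,d)=\chi(v\bar u)-\chi(u\bar v)=1$.
\end{itemize}
By Lemma~\ref{lem:draws}(iv), $\rho_d(A)=0$. So $\rho(A)$ is supported on teams of length less than $K$, and these have leak at most $2/q$ by Lemma~\ref{lem:extend}. Proposition~\ref{prop:leak} gives $1-\alpha-2/q\le2/q$, that is, $\alpha\ge1-4/q$. For any given $\alpha<1$, this fails once $q>4/(1-\alpha)$.
\end{proof}

\section{Conclusion}

Against coalitions of unbounded size, the optimal manipulability is $2/3$ for Condorcet-consistent rules (Theorem~\ref{thm:LB}, matching the rule of~\cite{SWZZ}) and $1$ for cover-consistent rules (Theorem~\ref{thm:cover}). Restricting coalitions to $k$ teams lowers the first value by $2^{-\Theta(\sqrt{\log k})}$ (Corollary~\ref{cor:rate}).

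Several questions remain. We have not determined the constant in this exponent. Our bounds give nothing new for small $k$, and in particular do not decide whether $\alpha(3)=2/5$. Finally, Theorem~\ref{thm:LB} applies to monotone rules, but we do not know whether a monotone Condorcet-consistent rule can be $\infty$-\SNM-$2/3$, or even $\infty$-\SNM-$\alpha$ for some $\alpha<1$.

\end{document}
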